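\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\crit}[1]{\mathrm{crit}(#1)}
\newcommand{\ran}[1]{\mathrm{ran}(#1)}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\VV}{\mathrm{V}}

\title[Shrewdness and strong unfoldability]{Shrewdness, strong unfoldability and an upward L\"owenheim--Skolem argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of L\"ucke's theorem that the \emph{shrewd} cardinals are exactly the \emph{strongly unfoldable} cardinals.
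 The required embeddings are obtained by applying shrewdness to the statement that an elementary diagram has no large transitive model.
 This avoids the Magidor-style characterization of shrewdness on which the original proof rests.
 The only model-theoretic tools are the downward L\"owenheim--Skolem theorem and the Mostowski collapse.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two large cardinal properties, one formulated through elementary embeddings and the other through reflection. The first arose in the work of Villaveces \cite{Villaveces} on end extensions of models of set theory. We use the formulation from \cite{Luecke}.

\begin{definition}[Villaveces]
 A cardinal $\kappa$ is \emph{strongly unfoldable} if it is inaccessible and has the following property. Whenever $\lambda$ is an ordinal and $M$ is a transitive model of $\ZF^-$ with $|M|=\kappa\in M$ and ${}^{{<}\kappa}M\subseteq M$, some elementary embedding $\map{j}{M}{N}$ into a transitive set $N\supseteq\VV_\lambda$ satisfies $\crit{j}=\kappa$ and $j(\kappa)\geq\lambda$.
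\end{definition}

The second is a strengthening of indescribability that Rathjen \cite{Rathjen} isolated for use in ordinal analysis.

\begin{definition}[Rathjen]
 A cardinal $\kappa$ is \emph{shrewd} if, whenever $\Phi(v_0,v_1)$ is an $\in$-formula, $A\subseteq\VV_\kappa$, $\gamma>\kappa$ and $\VV_\gamma\models\Phi(A,\kappa)$, we have $\VV_\beta\models\Phi(A\cap\VV_\alpha,\alpha)$ for some $\alpha<\beta<\kappa$.
\end{definition}

Our purpose is to give a simpler proof of the following result from \cite{Luecke}.

\begin{theorem}[L\"ucke]\label{theorem:Main}
 For every cardinal $\kappa$, shrewdness of $\kappa$ is equivalent to strong unfoldability of $\kappa$.
\end{theorem}

The substance of the theorem is that shrewdness produces embeddings. The proof in \cite{Luecke} first establishes an analogue of Magidor's characterization of supercompactness \cite{Magidor}, refining a result of \cite{LueckeSR}: if $\kappa$ is shrewd and $\theta>\kappa$ is a cardinal, then every element of $\HH{\theta}$ lies in the range of an elementary embedding $\map{j}{X}{\HH{\theta}}$ with critical point sent to $\kappa$, where $X\prec\HH{\bar\theta}$ for some $\bar\theta<\kappa$. The model $M$ is then pulled back along $j$, and the existence of a suitable embedding of its preimage is transferred from $\VV$ through $\HH{\bar\theta}$ and $X$ to $\HH{\theta}$. Bagaria and L\"ucke \cite[Theorem 9.4]{Patterns} later extended both the theorem and this characterization to $C^{(n)}$-strongly unfoldable cardinals.

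In Section \ref{section:Proof}, we show that the characterization can be bypassed. An elementary embedding of $M$ amounts to a model of the elementary diagram $T$ of $M$, and we may arrange that $T\subseteq\VV_\kappa$. If $T$ has no suitable model containing $\VV_\lambda$, then shrewdness gives $\alpha\leq\eta<\kappa$ such that $T\cap\VV_\alpha$ has no suitable small model containing $\VV_\eta$. But $M$ is a model of $T\cap\VV_\alpha$ containing $\VV_\eta$, and the collapse of a Skolem hull in $M$ is a small one.

The gain is that we never need $T\cap\VV_\alpha$ to be the diagram of a structure. It is enough that it is a subset of $T$. So there is no reflected copy of $M$ or of $\HH{\theta}$ to construct, no coding has to cohere with its restriction to $\alpha$, and $\alpha$ need not even be a cardinal.

The ingredients have clear precedents. Reflecting the unsatisfiability of a theory is a classical way to see that $\Pi^1_1$-indescribable cardinals are weakly compact, a result of Hanf and Scott \cite{HanfScott}, and Hauser \cite{Hauser} obtained embeddings of models of size $\kappa$ from the higher degrees of indescribability. The closest earlier argument is the proof of \cite[Theorem 3]{DzamonjaHamkins}, a result that D\v{z}amonja and Hamkins attribute to Schindler. It uses a subtle cardinal to find two counterexamples to strong unfoldability whose elementary diagrams cohere, and embeds the smaller into the larger. We take from it the use of a diagram with a fixed name for the critical point. The observation that $M$ itself is a large enough target for requirements below $\kappa$, and that such a target can be shrunk, also appears in \cite{Luecke}. Conditions like those in Definition \ref{definition:Model} are familiar from compactness for omitting types (see \cite{Boney}). Finally, Proposition \ref{proposition:Inaccessible} is well known, and for the easy implication of Theorem \ref{theorem:Main} we follow the argument in \cite{Luecke}. Both are included so that the proof depends on none of the works cited above.

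\section{A direct proof of the equivalence}\label{section:Proof}

We work in $\ZFC$ and regard formulas as elements of $\VV_\omega$.

\begin{proposition}\label{proposition:Inaccessible}
 Every shrewd cardinal $\kappa$ is inaccessible.
\end{proposition}

\begin{proof}
 Each ordinal $\leq\omega$ is defined by a $\Delta_0$-formula without parameters, and such a definition cannot reflect to a smaller ordinal. Hence $\kappa>\omega$.

 Let $\emptyset\neq x\in\VV_\kappa$ and $\map{f}{x}{\kappa}$, and set $A=\{x\}\times f\subseteq\VV_\kappa$. In $\VV_{\kappa+\omega}$, the set $A$ has the form $\{y\}\times g$ for a non-empty function $g$ with domain $y$. By shrewdness, $A\cap\VV_\alpha$ has this form for some $\alpha<\kappa$. Then $y=x$ and $g\subseteq f$, so $g=f$ and $\ran{f}\subseteq\alpha$. Taking for $x$ the non-zero ordinals below $\kappa$ and their power sets, we see that $\kappa$ is regular and a strong limit.
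\end{proof}

We will use the elements of $\VV_\alpha$ as names for elements of a model. Ordinals will name themselves, and the non-ordinal $*=\{1\}\in\VV_\omega$ will name the critical point.

\begin{definition}\label{definition:Model}
 Given infinite ordinals $\alpha\leq\eta$, an \emph{$(\alpha,\eta)$-model} of a set $T$ is a pair $\langle N,h\rangle$ with the following properties:
 \begin{enumerate}[label=(\alph*),leftmargin=0.9cm]
  \item $N$ is a transitive set and $\VV_\eta\subseteq N$.

  \item $\map{h}{\VV_\alpha}{N}$ is a function with $h\restriction\alpha=\id_\alpha$ and $\eta\subseteq h(*)$.

  \item If $\varphi(v_0,\ldots,v_{n-1})$ is an $\in$-formula and $x_0,\ldots,x_{n-1}\in\VV_\alpha$ are such that $\langle\varphi,x_0,\ldots,x_{n-1}\rangle\in T$, then $N\models\varphi(h(x_0),\ldots,h(x_{n-1}))$.
 \end{enumerate}
\end{definition}

If $\delta$ is a limit ordinal and $\alpha,\eta,T,N,h\in\VV_\delta$, then these properties are absolute between $\VV_\delta$ and $\VV$, because $\VV_\delta$ correctly computes $\VV_\alpha$, $\VV_\eta$ and the satisfaction relation of $N$. Shrewdness now yields an upward L\"owenheim--Skolem theorem for these models.

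\begin{lemma}\label{lemma:Upward}
 Let $\kappa$ be shrewd. If $T\subseteq\VV_\kappa$ has a $(\kappa,\kappa)$-model, then it has a $(\kappa,\lambda)$-model for every $\lambda>\kappa$.
\end{lemma}

\begin{proof}
 Suppose that $\langle M,e\rangle$ is a $(\kappa,\kappa)$-model of $T$ and that $T$ has no $(\kappa,\lambda)$-model. Choose $\gamma>\lambda$ with $|\VV_\gamma|=\gamma$. Then $\VV_\gamma$ satisfies the following statement about $T$ and $\kappa$:
 \begin{quote}
  There is no largest ordinal, every set is equinumerous with an ordinal, $\kappa$ is infinite, and for some $\eta\geq\kappa$ there is no $(\kappa,\eta)$-model of $T$.
 \end{quote}
 Shrewdness therefore provides ordinals $\omega\leq\alpha\leq\eta<\beta<\kappa$ such that $\beta$ is a limit ordinal, $|\VV_{\eta+1}|<\beta$, and no $(\alpha,\eta)$-model of $T\cap\VV_\alpha$ belongs to $\VV_\beta$.

 Since $\VV_\eta\subseteq\VV_\kappa\subseteq M$, there is $X\prec M$ with $\VV_\eta\cup e[\VV_\alpha]\subseteq X$ and $|X|=|\VV_\eta|$. Let $\map{\pi}{X}{N}$ be the transitive collapse and set $h=\pi\circ(e\restriction\VV_\alpha)$. As $\pi$ fixes $\VV_\eta$ pointwise, we have $\VV_\eta\subseteq N$, $h\restriction\alpha=\id_\alpha$ and $\eta=\pi[\eta]\subseteq\pi(e(*))=h(*)$. Property (c) passes from $\langle M,e\rangle$ to $\langle N,h\rangle$ because $N\cong X\prec M$. Thus $\langle N,h\rangle$ is an $(\alpha,\eta)$-model of $T\cap\VV_\alpha$. But the transitive set $N$ has rank less than $|N|^+\leq|\VV_{\eta+1}|<\beta$. Hence $\langle N,h\rangle\in\VV_\beta$, a contradiction.
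\end{proof}

It remains to apply the lemma to an elementary diagram.

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
 First, let $\kappa$ be strongly unfoldable, and suppose that $A\subseteq\VV_\kappa$, $\gamma>\kappa$ and $\VV_\gamma\models\Phi(A,\kappa)$. Since $\kappa$ is inaccessible, there is a transitive $M\prec\HH{\kappa^+}$ of size $\kappa$ that contains $\VV_\kappa\cup\{\kappa,A\}$ and is closed under sequences of length less than $\kappa$. Take an elementary embedding $\map{j}{M}{N}$ into a transitive set $N\supseteq\VV_{\gamma+1}$ with $\crit{j}=\kappa$ and $j(\kappa)>\gamma$. By induction on rank, $j$ fixes $\VV_\kappa$ pointwise, so $j(A)\cap\VV_\kappa=A$. The ordinals $\kappa$ and $\gamma$ thus witness that
 \[
  N\models\exists\alpha<\beta<j(\kappa)\;\big(\VV_\beta\models\Phi(j(A)\cap\VV_\alpha,\alpha)\big).
 \]
 By elementarity, the corresponding statement about $\kappa$ and $A$ holds in $M$. It is then true, because $M$ is a transitive $\ZF^-$-model containing $\VV_\kappa$. So $\kappa$ is shrewd.

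 Conversely, let $\kappa$ be shrewd, and hence inaccessible by Proposition \ref{proposition:Inaccessible}. Fix a transitive $\ZF^-$-model $M$ with $|M|=\kappa\in M$ and ${}^{{<}\kappa}M\subseteq M$, and an ordinal $\lambda$, which we may take to be greater than $\kappa$. Every element of $\VV_\kappa$ has size less than $\kappa$, so $\in$-induction and the closure of $M$ give $\VV_\kappa\subseteq M$. Since $|\VV_\kappa\setminus\kappa|=|M|$, there is a surjection $\map{e}{\VV_\kappa}{M}$ with $e\restriction\kappa=\id_\kappa$ and $e(*)=\kappa$. Then $\langle M,e\rangle$ is a $(\kappa,\kappa)$-model of its diagram
 \[
  T=\Set{\langle\varphi,x_0,\ldots,x_{n-1}\rangle\in\VV_\kappa}{M\models\varphi(e(x_0),\ldots,e(x_{n-1}))}.
 \]
 By Lemma \ref{lemma:Upward}, there is a $(\kappa,\lambda)$-model $\langle N,h\rangle$ of $T$. In particular, $N$ is transitive and $\VV_\lambda\subseteq N$. Applying (c) to a formula $\varphi$ and to its negation, we get
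 \[
  M\models\varphi(e(x_0),\ldots,e(x_{n-1}))\ \Longleftrightarrow\ N\models\varphi(h(x_0),\ldots,h(x_{n-1}))
 \]
 for all $x_0,\ldots,x_{n-1}\in\VV_\kappa$. The instance $v_0=v_1$ shows that $j(e(x))=h(x)$ defines a function $\map{j}{M}{N}$, and the general case shows that $j$ is elementary. By (b), we have $j\restriction\kappa=\id_\kappa$, and the ordinal $j(\kappa)=h(*)$ is at least $\lambda>\kappa$. Hence $\crit{j}=\kappa$, and $\kappa$ is strongly unfoldable.
\end{proof}

\end{document}
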